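\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Stable commutator length as a least area]
{Stable commutator length in free products of cyclic groups as a least area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Walker's theorem that stable commutator length in a
free product of cyclic groups is computed by a linear program of polynomial
size, whose solutions yield extremal surfaces. Our program asks for a
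$2$-chain of least area with given boundary. The proof applies to arbitrary
finite factors. For cyclic factors, a variant runs in time polynomial in the
length of the input and the logarithms of the orders.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Stable commutator length ($\scl$) measures the least complexity, per unit of
degree, of a surface bounding a given collection of loops.
Calegari~\cite{Cal_free} showed that in a free group it is computed by linear
programming, and Brady, Clay and Forester~\cite{BCF} gave a short account of
this with one variable for each embedded circuit in a graph. Rationality of
$\scl$ is now known in many free products and amalgams
\cite{Cal_sails, Chen, Susse}.

Those results do not give programs of polynomial size for free products of
cyclic groups. That is the content of a theorem of Walker~\cite{Walker}. He
builds surfaces from rectangles, triangles and ``group teeth,'' subject to
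three families of equations, with special rules for ``dummy edges.'' The hard
part of his proof puts an arbitrary surface in this form. He cuts it into
subsurfaces, compresses these until they are planar, removes strips until they
are disks, and pinches relators off the disks one at a time. The middle two
steps use the commutativity of the factors.

\subsection{Result}

Let $G = *_j G_j$, where each $G_j$ is either finite of order $o_j$, or
infinite cyclic, in which case we set $o_j=0$. Fix generators for the factors,
using a single generator for each cyclic factor. Let $\Gamma=\sum_i w_i$ be a
finite formal sum of words which vanishes in $H_1(G;\R)$, and let $|\Gamma|$
be their total length.

\begin{mainthm}
The number $\scl(\Gamma)$ is the optimal value of a rational linear program
with at most $|\Gamma|^3(1+\sum_j o_j)+|\Gamma|^2$ columns and at most
$|\Gamma|^2(1+\sum_j o_j)$ rows. Every rational minimizing vector yields an
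extremal surface for $\Gamma$.
\end{mainthm}

When all factors are cyclic, this is Walker's theorem with his bounds. We
prove it with a different program. After reducing $\Gamma$ to have $L$
letters, we list some triangles, of area $1$, and rectangles, of area $2$, and
show that
\[
4\scl(\Gamma)+L=\min\{\area(v) \mid v\ge 0,\ \partial v=\Gamma\}.
\]

Two things shorten the proof. First, the letters of $\Gamma$ are edges like
any others, so the one equation $\partial v=\Gamma$ accounts for all gluing
and degree conditions. Second, we never simplify a surface. We cut it once and
keep only the resulting boundary curves. Each curve bounds a rectangle or lies
in a finite group. In the latter case some $d$-fold cover of it bounds a disk,
and we use $1/d$ of that disk, whatever the curve bounded before.

Several ingredients come from earlier work. Cutting along the preimages of
points goes back to Culler~\cite{Culler}. Estimating Euler characteristic by
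counting the resulting disks is done in \cite{Cal_sails, BCF, CFL, Chen}, and
our fractional disks are close to the disk vectors of \cite{Cal_sails, Chen}.
Rectangles and triangles are used in~\cite{Walker}, and the fans of
Lemma~\ref{lem:fan} play the role of the group teeth there. The formula above
is a finite, exact version of the description of $\scl$ as a filling norm;
see \cite{Bavard, Cal_scl, Marchand}.

\subsection{Overview of the paper}

Section~\ref{sec:surfaces} recalls the definition of $\scl$.
Section~\ref{sec:proof} defines the program and contains the whole proof of
the theorem. Section~\ref{sec:applications} gives two examples and improves
the dependence on the orders of cyclic factors.

\section{Topologically minimal surfaces}
\label{sec:surfaces}

Let $X$ be a $K(G,1)$, and represent $\Gamma$ by a map
$\Gamma:\coprod_i S^1_i\to X$. A map $f:S\to X$ of a compact oriented surface
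is \emph{admissible of degree $n\ge1$} if $f|_{\partial S}=\Gamma\circ\partial f$
for a map $\partial f:\partial S\to\coprod_i S^1_i$ of total degree $n$ over
each circle. Writing $\chi^-(S)$ for the sum of $\min(0,\chi)$ over the
components of $S$, we have
\[
\scl(\Gamma)=\inf_{(S,f)}\frac{-\chi^-(S)}{2n}.
\]
A surface attaining the infimum is \emph{extremal}. An admissible surface is
\emph{positive} if it has no closed components and $\partial f$ is an
orientation-preserving covering.

We use the following standard facts, valid in every group
\cite[\S2.6, and Propositions 2.13 and 2.74]{Cal_scl}. The number
$\scl(\Gamma)$ is the limit of $\cl(\sum_i w_i^n)/n$ over sufficiently
divisible $n$, where $\cl(\sum_i w_i^n)$ is the least number of commutators
needed to write some product of conjugates of the $w_i^n$, one for each $i$.
Such expressions give positive surfaces, and the infimum above may be taken
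over positive surfaces.

In particular, deleting the words of finite order from $\Gamma$ does not
change $\scl(\Gamma)$. An extremal surface for the shorter chain gives one for
$\Gamma$: take a number of copies divisible by the orders of the deleted
words, and add a disk for each such word. So from now on \emph{every $w_i$ has
infinite order}, and we may assume that at least one word remains. No
component of a positive surface is then a disk, so $\chi^-=\chi$ for positive
surfaces.

\section{Surface maps into free products}
\label{sec:proof}

\subsection{Notation}

Let $A\subset G$ be the union of $\{1\}$ and the finite factors, so
$|A|\le 1+\sum_j o_j$. A \emph{letter} is a nontrivial element of $A$, or the
generator of an infinite factor, or its inverse. Two letters \emph{match} if
they are inverse or lie in the same finite factor. By conjugating, and
multiplying out adjacent matching letters, we write each $w_i$ as a cyclic
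word in which
\begin{equation}\label{eq:reduced}
\text{no letter matches the next one.}
\end{equation}
Let $L\le|\Gamma|$ be the total number of letters in these words. Since
$\Gamma$ is homologically trivial, $L\ge2$.

The letters subdivide $\coprod_i S^1_i$ at $L$ points, which we call
\emph{positions}. For a position $p$, let $p^+$ be the next position on its
circle, and let $g_p$ be the letter between $p$ and $p^+$.

An \emph{edge} from position $p$ to position $q$ with \emph{label} $g\in G$ is
a triple $e=(p,g,q)$. Its \emph{reverse} is $\bar e=(q,g^{-1},p)$. The
\emph{basic} edges are
\[
\text{the \emph{letter edges} } e_p=(p,g_p,p^+)
\quad\text{and}\quad
\text{the \emph{blank edges} } (p,1,q) \text{ with } p\ne q.
\]
There are $L+L(L-1)=L^2$ of them. By \eqref{eq:reduced}, the reverse of a
letter edge is never a letter edge.

Let $E$ be the rational vector space spanned by the letter edges, their
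reverses, and the edges with label in $A$, modulo the relations $\bar e=-e$.
It has a basis consisting of one edge from each pair $e\neq\bar e$. For a path
$\gamma$ of such edges, $[\gamma]\in E$ denotes their sum. We also write
$[\Gamma]=\sum_p e_p$.

\subsection{The feasible polyhedron}

A \emph{piece} is a closed path of one of the following two kinds.
\begin{itemize}
\item A \emph{triangle} has three edges, the first of which is basic, with
labels in $A$ whose product is $1$.
\item A \emph{rectangle} is a path $e_p,\ (p^+,1,q),\ e_q,\ (q^+,1,p)$, where
$g_p$ and $g_q$ are inverse letters in an infinite factor.
\end{itemize}
In both cases the product of the labels is $1$. A piece $\pi$ with $k$ edges
has \emph{area} $k-2$ and \emph{boundary} $\partial\pi=[\pi]$. Extend $\area$
and $\partial$ linearly to the rational vector space $V$ with basis the
pieces, and put
\[
P_\Gamma=\{v\in V \mid v\ge0,\ \partial v=[\Gamma]\}.
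\]

\begin{theorem}\label{thm:main}
We have
\[
\scl(\Gamma)=\min_{v\in P_\Gamma}\frac{\area(v)-L}{4},
\]
and every minimizing vector yields an extremal surface. This linear program
has $\dim V\le|\Gamma|^3(1+\sum_j o_j)+|\Gamma|^2$ columns and
$\dim E\le|\Gamma|^2(1+\sum_j o_j)$ rows.
\end{theorem}

We prove one inequality by gluing and the other by cutting.

\subsection{Building surface maps}

\begin{lemma}\label{lem:glue}
From $v\in P_\Gamma$ one can construct a positive admissible surface $S$, of
some degree $n$, with $-\chi(S)/2n\le(\area(v)-L)/4$.
\end{lemma}

\begin{proof}
Choose $n\geq 1$ so that the coordinates of $nv$ are even integers. Take as
many copies of each piece as $nv$ prescribes, viewed as oriented polygons. For
each position $p$, set aside $n$ sides of type $e_p$. Since
$\partial(nv)=n[\Gamma]$, this is possible, and the remaining sides can be
paired so that each side of type $e$ is paired with one of type $\bar e$. (If
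$e=\bar e$, we use that the number of sides of type $e$ is even.) Glue paired
sides, reversing orientation, and discard any closed components. The result is
a compact oriented surface $S$.

The gluing respects positions, so on $\partial S$ a side $e_p$ is followed by
a side $e_{p^+}$. Thus $\partial S$ covers $\coprod_i S^1_i$ with degree $n$.
Map the vertices of $S$ to the basepoint of $X$, the boundary by $\Gamma$, and
each interior edge to a loop representing its label. This map extends over the
polygons, because the product of the labels around each one is $1$. So $S$ is
positive and admissible.

Let $S$ have $c_0$ vertices, $c_1$ edges and $c_2$ polygons. Its boundary has
$nL$ edges and $nL$ vertices. Hence the polygons have $2c_1-nL$ sides in all,
and $c_0\ge nL$. Therefore
\[
n\area(v)\ \ge\ (2c_1-nL)-2c_2\ =\ -2\chi(S)+2c_0-nL\ \ge\ -2\chi(S)+nL.
\qedhere
\]
\end{proof}

\subsection{Cutting surface maps}

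The following observation is all that we need to know about the finite
factors.

\begin{lemma}\label{lem:fan}
Let $\gamma$ be a closed path of $k$ basic edges whose labels lie in a
subgroup contained in $A$, and let $d$ be the order of the product of the
labels. Then $[\gamma]=\partial u$ for some $u\ge0$ with $\area(u)=k-2/d$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_m$ be the path that runs $d$ times around $\gamma$, so
$m=dk$. We have $m\ge2$, since a basic edge with label $1$ is not closed. Let
$t_i$ be the edge from the start of $s_1$ to the end of $s_i$, labeled by the
product of the labels of $s_1,\dots,s_i$. This label is in $A$, and we have
$t_1=s_1$ and $t_{m-1}=\bar s_m$. The fan of $m-2$ triangles
$(s_i,\bar t_i,t_{i-1})$, for $1<i<m$, has boundary
\[
\sum_{1<i<m}(s_i-t_i+t_{i-1})=s_1+\dots+s_m=d[\gamma].
\]
Let $u$ be $1/d$ times this fan.
\end{proof}

\begin{lemma}\label{lem:cut}
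For every positive admissible surface $f:S\to X$ of degree $n$, there is
$v\in P_\Gamma$ with $(\area(v)-L)/4\le-\chi(S)/2n$.
\end{lemma}

\begin{proof}
We may use the following model for $X$. To a basepoint, attach a circle for
each infinite factor $G_j$, and an interval leading to a $K(G_j,1)$ for each
finite factor $G_j$. Let $m_j$ be the midpoint of this circle or interval. A
letter in an infinite factor passes through $m_j$ once. A letter in a finite
factor passes through $m_j$ twice, going out and coming back. The boundary of
$S$ consists of $nL$ letters, $n$ of each type $e_p$.

Homotope $f$ rel boundary to be transverse to the $m_j$. Their preimage
consists of disjoint proper arcs and circles, and we ignore the circles. Since
$S$ is oriented, $\partial S$ crosses $m_j$ in opposite directions at the two
ends of an arc. If $G_j$ is infinite, the arc therefore joins inverse letters,
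and we replace it by the two sides of a thin strip around it.

Each letter of $\partial S$ now contains two endpoints of arcs, a first and a
second, so there are $nL$ arcs. Each arc runs from the second point of a
letter $e_p$ to the first point of a letter $e_q$, possibly the same one,
where $g_p$ and $g_q$ match. By \eqref{eq:reduced}, $q\ne p^+$. Assign to this
arc the blank edge $(p^+,1,q)$. The endpoints divide $\partial S$ into
\emph{middles}, which run from the first to the second point of a letter, and
\emph{corners}, which surround the positions. Assign to each middle its letter
edge, and assign no edge to a corner.

Cut $S$ along the arcs to obtain $S'$, so $\chi(S')=\chi(S)+nL$. Each boundary
circle of $S'$ reads a closed path $\gamma$ of basic edges, say of length
$k_\gamma$. Every middle is read once, and every arc once in each direction.
Thus
\[
\sum_\gamma[\gamma]=n[\Gamma]
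\qquad\text{and}\qquad
\sum_\gamma k_\gamma=3nL.
\]

We claim that $[\gamma]=\partial u_\gamma$ for some $u_\gamma\ge0$ of area at
most $k_\gamma$, and of area $k_\gamma-2$ if the circle bounds a disk
component of $S'$. Along $\partial S'$, an arc leads from a middle to a middle
or from a corner to a corner, so there are three cases.
\begin{enumerate}
\item The circle bounds one of the thin strips. Then $\gamma$ is a rectangle,
and we let $u_\gamma$ be this rectangle.
\item The circle alternates between arcs and corners. Then all edges of
$\gamma$ are blank, and Lemma~\ref{lem:fan} applies with $d=1$.
\item The circle alternates between arcs and the middles of letters in one
finite factor. Then Lemma~\ref{lem:fan} gives area $k_\gamma-2/d$. As $f$ is
constant on these arcs, the image of the circle represents the product of the
labels of $\gamma$, up to conjugacy. So $d=1$ if the circle bounds a disk.
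\end{enumerate}
This proves the claim.

Let $v=\frac1n\sum_\gamma u_\gamma$, which lies in $P_\Gamma$. Every component
of $S'$ has boundary, so at least $\chi(S')$ of the components are disks.
Therefore
\[
n\area(v)\ \le\ 3nL-2\chi(S')\ =\ nL-2\chi(S).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:glue} and~\ref{lem:cut} show that $P_\Gamma$ is nonempty and
that the infimum of $(\area(v)-L)/4$ over it is $\scl(\Gamma)$. A feasible
rational linear program which is bounded below attains its infimum at a
rational point. Applied to any such point, Lemma~\ref{lem:glue} constructs an
extremal surface.

A triangle is determined by its first edge, its third vertex and the label of
its second edge. A rectangle is determined by two positions. Hence
$\dim V\le L^3|A|+L^2$. There are $L^2|A|$ edges with label in $A$, and $L$
letter edges, so $\dim E\le\frac12L^2|A|+L\le L^2|A|$. Since $L\le|\Gamma|$
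and $|A|\le1+\sum_jo_j$, these are the stated bounds.
\end{proof}

\begin{remark}
The entries of the constraint matrix are integers of absolute value at most
$4$. By \cite{Khachiyan}, the program can be solved in time polynomial in
$|\Gamma|$, the number of factors, and their orders.
\end{remark}

\section{Applications}
\label{sec:applications}

\subsection{Examples}

For $\Gamma=aba^{-1}b^{-1}$ in a free group, take one rectangle for $a$ and
one for $b$. Their four blank edges form a square, which two triangles fill.
The area is $6$ and $L=4$, so this vector gives $\scl(\Gamma)\le1/2$.

For $\Gamma=ab$ in $\Z/r\Z*\Z/s\Z$, there are two positions $p$ and $q$, and
$[\Gamma]$ is the sum of the two closed paths
\[
(p,a,q),\ (q,1,p)\qquad\text{and}\qquad(q,b,p),\ (p,1,q).
\]
Lemma~\ref{lem:fan} fills them with areas $2-2/r$ and $2-2/s$. Thus
$\scl(ab)\le\frac12(1-\frac1r-\frac1s)$. For $r=3$ and $s=2$ this is the value
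$1/12$ found in~\cite{Walker}.

\subsection{Extensions}

Lemma~\ref{lem:glue} holds for any list of pieces whose labels have product
$1$, and Lemma~\ref{lem:cut} uses triangles only through
Lemma~\ref{lem:fan}. We are therefore free to replace the fan by another
triangulation. For cyclic factors, repeated bisection needs far fewer labels.

\begin{proposition}
If all factors are cyclic, then $\scl(\Gamma)$ can be computed in time
polynomial in $|\Gamma|$ and the total binary length of the orders $o_j$.
\end{proposition}

\begin{proof}
Put $N=|\Gamma|$. Every letter of $\Gamma$ in a finite factor
$G_j=\langle a_j\rangle$ has the form $a_j^s$ with $|s|\le N$. Let
\[
A_j=\bigl\{a_j^{\pm s}\ \bigm|\ s\in\Z,\ |s-o_j/2^t|\le N
\text{ for some integer } t\ge0\bigr\}.
\]
This set has $O(N\log o_j)$ elements and contains $a_j^s$ whenever $|s|\le N$.
Replace $A$ by $\{1\}\cup\bigcup_jA_j$ in the definitions of $E$ and of a
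triangle, and drop the condition that the first edge of a triangle be basic.
The new program has polynomial size in the required sense.

It remains to prove Lemma~\ref{lem:fan} for the new triangles, where the
labels of $\gamma$ are all trivial or lie in one finite factor $G_j$. In the
first case the fan still works. In the second, write $a=a_j$ and $o=o_j$. It
suffices to show that a polygon with $m\ge2$ sides, labeled $a^{s_i}$ with
$|s_i|\le N$ and with product $1$, can be cut into $m-2$ triangles by
diagonals with labels in $A_j$. We induct on $m$, the cases $m\le3$ being
clear. We may assume $o>2N$, since otherwise $A_j=G_j$.

If two consecutive exponents satisfy $s_is_{i+1}\le0$, cut off the triangle
spanned by these sides. The new side has exponent in $[-N,N]$, so induction
applies. Otherwise all exponents have the same sign, say positive, and we
regard them as lengths. The perimeter is then a positive multiple of $o$.

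Call a path of sides \emph{good} if its length is within $N$ of some $o/2^t$.
The chord joining its ends has label in $A_j$. A good path with at least two
sides splits into two shorter good paths at a vertex nearest its midpoint,
because that vertex is within $N/2$ of the midpoint. By repeated splitting, we
triangulate the region between any good path and its chord.

If the perimeter is $o$, the whole boundary splits into two good paths with a
common chord, and we are done. Otherwise the perimeter is at least $2o$. The
shortest initial path of length at least $o$ is then a proper subpath, with at
least three sides and with length less than $o+N$. It is good, and its chord
has label $a^s$ with $0\le s<N$. Cut along this chord and apply induction to
the rest of the polygon.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bavard}
C.~Bavard, \emph{Longueur stable des commutateurs},
Enseign. Math. \textbf{37} (1991), 109--150.

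\bibitem{BCF}
N.~Brady, M.~Clay and M.~Forester, \emph{Turn graphs and extremal surfaces in
free groups}, Topology and geometry in dimension three, Contemp. Math.
\textbf{560}, Amer. Math. Soc., 2011, 171--178.

\bibitem{Cal_scl}
D.~Calegari, \emph{scl}, MSJ Memoirs \textbf{20}, Mathematical Society of
Japan, 2009.

\bibitem{Cal_free}
D.~Calegari, \emph{Stable commutator length is rational in free groups},
J. Amer. Math. Soc. \textbf{22} (2009), 941--961.

\bibitem{Cal_sails}
D.~Calegari, \emph{Scl, sails and surgery},
J. Topol. \textbf{4} (2011), 305--326.

\bibitem{Chen}
L.~Chen, \emph{Scl in free products},
Algebr. Geom. Topol. \textbf{18} (2018), 3279--3313.

\bibitem{CFL}
M.~Clay, M.~Forester and J.~Louwsma, \emph{Stable commutator length in
Baumslag--Solitar groups and quasimorphisms for tree actions},
Trans. Amer. Math. Soc. \textbf{368} (2016), 4751--4785.

\bibitem{Culler}
M.~Culler, \emph{Using surfaces to solve equations in free groups},
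Topology \textbf{20} (1981), 133--145.

\bibitem{Khachiyan}
L.~G.~Khachiyan, \emph{A polynomial algorithm in linear programming},
Dokl. Akad. Nauk SSSR \textbf{244} (1979), 1093--1096.

\bibitem{Marchand}
A.~Marchand, \emph{Bavard duality for the relative Gromov seminorm},
arXiv:2305.02149.

\bibitem{Susse}
T.~Susse, \emph{Stable commutator length in amalgamated free products},
J. Topol. Anal. \textbf{7} (2015); arXiv:1310.2254.

\bibitem{Walker}
A.~Walker, \emph{Stable commutator length in free products of cyclic groups},
Exp. Math. \textbf{22} (2013); arXiv:1304.6312.

\end{thebibliography}

\end{document}
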